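\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\og}{{\overline g}}
\newcommand{\tfh}{\mathring{h}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\title[Large isoperimetric spheres]{A direct proof that large centered spheres are isoperimetric in compact perturbations of Schwarzschild-anti-de Sitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chodosh's theorem that, in a compact perturbation of Schwarzschild-anti-de Sitter with positive mass and scalar curvature $R_g\geq -6$, each large centered coordinate ball is the only isoperimetric region of its volume.

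The proof rests on one penalized minimization and one second variation. Its only substantial inputs are the isoperimetric inequality in hyperbolic space and the regularity theory of almost minimizing boundaries. It does not use inverse mean curvature flow, an Alexandrov theorem, or the Christodoulou--Yau estimate. It also shows that the horizon need not be connected or outermost.
\end{abstract}

\maketitle

\section{Introduction}

In general relativity, the geometry at infinity of an initial data set is reflected in its large isoperimetric regions. H.~Bray \cite{Bray} showed that these regions are centered balls when the metric agrees with Schwarzschild outside a compact set. The asymptotically hyperbolic version is harder, because the mass then enters the isoperimetric profile through a decaying term, while the compact part of the manifold contributes a constant. It was proven by O.~Chodosh \cite[Theorem 1.2]{Cho} under the assumption $R_g\geq-6$, which he showed to be necessary \cite[Theorem 10.1]{Cho}.

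In this work, we give a simpler proof of that theorem. We write $|\Omega|$ for the volume of a region, $P(\Omega)$ for its perimeter, and $a(V)$ for the perimeter of the centered coordinate ball of volume $V$ (see \S\ref{sec:defi} for the definitions).

\begin{theo}\label{theo:main}
Let $(M,g)$ be a compact perturbation of Schwarzschild-AdS of mass $\mm>0$ with $R_g\geq -6$. Every region $\Omega$ of sufficiently large volume satisfies
\[
P(\Omega)\geq a(|\Omega|),
\]
and equality holds only if $\Omega$ is a centered coordinate ball, up to a null set. In other words, large centered coordinate spheres are uniquely isoperimetric.
\end{theo}

We deduce this from the following weighted inequality. The point is that the weight $\psi$ may be very negative on a compact set.

\begin{theo}\label{theo:weighted}
Let $(M,g)$ be as in Theorem \ref{theo:main}. Let $\psi$ be a smooth function on $\RR^3$ that is positive on $\partial M$ and equal to $|x|^{-5/2}$ outside a compact set. For each sufficiently small $\eta>0$, every region $\Omega$ of sufficiently large volume satisfies
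\[
P(\Omega)+\eta\int_{M\setminus\Omega}\psi\;\geq\; a(|\Omega|).
\]
\end{theo}

\begin{rema}
In \cite{Cho}, the boundary $\partial M$ is a connected, outermost surface with $H\equiv 2$. We only need $H\leq 2$.
\end{rema}

Theorem \ref{theo:main} includes the existence of large isoperimetric regions for the metrics it covers. A separate result, \cite[Theorem 1.1]{Cho}, gives existence for general asymptotically hyperbolic metrics. For completeness, we prove it in Appendix \ref{app} by a known argument, which does use inverse mean curvature flow. Nothing else here depends on the appendix.

\subsection{Related works}

\subsubsection{Earlier proofs}
The proof in \cite{Cho} bounds the Hawking mass of large isoperimetric surfaces using the weak inverse mean curvature flow of G.~Huisken and T.~Ilmanen \cite{HI}, modified so as to jump over obstacles. Escape to infinity is excluded by a renormalized volume inequality, proven with the same flow as in \cite{BC}. Spheres are then treated with the Christodoulou--Yau estimate and S.~Brendle's Alexandrov theorem \cite{Bre}. Surfaces of higher genus are treated by integrating a weak differential inequality for the isoperimetric profile.

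Chodosh, M.~Eichmair, Y.~Shi, and J.~Zhu \cite{CESZ} extended the theorem to metrics that are only asymptotic to Schwarzschild-AdS. Their proof builds on these steps and on \cite{JSZ}. We do not reprove that extension.

\subsubsection{Sources of the ideas used here}
Two of our lemmas adapt arguments from \cite{Cho}, and we prove both in full. Lemma \ref{lemm:umbilic} is a local form of \cite[Lemmas 8.1 and 8.2]{Cho}, which go back to \cite[\S4]{Bre}. Lemma \ref{lemm:one-piece} uses the logarithmic term of the profile as in \cite[Proposition 6.4]{Cho}.

Combining a unit speed variation with the Gauss--Bonnet formula is Bray's idea \cite{Bray}, also used in \cite[\S9]{Cho}. Lemma \ref{lemm:compare}(1) is the theorem of J.~Corvino, A.~Gerek, M.~Greenberg, and B.~Krummel \cite{CGGK} for the exact metric. Our proof of it is a radial comparison in the spirit of \cite{Bray}; see also \cite{LX}.

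Our functional is a variant of the brane action \cite{ACG} and of M.~Gromov's $\mu$-bubbles \cite{Gro}. Perturbing a problem so as to attract its minimizers is a device of G.~Liu \cite{Liu}; see also \cite{CEM}. Replacing a counterexample by a penalized minimizer follows \cite{Eke,CL}, and the treatment of volume lost at infinity follows \cite{RR}.

What appears to be new is Theorem \ref{theo:weighted}, and the observation that the weight and the penalty together can replace the flow and the analysis of the profile.

\subsection{Outline of the proof}
If Theorem \ref{theo:weighted} fails, we minimize its deficit plus a penalty that keeps the volume large and varies slowly with the logarithm of the volume. The minimum is negative, and almost all of the volume of a minimizer lies in one piece. The first variation determines the mean curvature of this piece precisely enough that the leading terms of the second variation cancel.

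There are then three possible positions for the piece. It cannot cut through a fixed ball, because its boundary would be almost umbilic with $H\approx2$, which $\mm>0$ forbids. It cannot enclose that ball, by comparison with hyperbolic space. It cannot lie outside the ball either: the second variation would force it to drift to infinity, while the weight makes it cheaper to stay at a fixed distance.

Any exponent in $(2,3)$ would do in place of $\frac52$. It must exceed $2$ for $\psi$ to be integrable. It must be less than $3$ for $\psi$ to dominate $g-\og$ and to have a favorable sign in the second variation.

Finally, we take $\psi$ close to minus the indicator function of a ball. Theorem \ref{theo:weighted} then says that a region which is as good as the centered ball almost contains the perturbed part of $M$. Theorem \ref{theo:main} follows in a few lines.

\subsection{Structure of the paper}
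We fix notation in \S\ref{sec:defi} and prove four elementary lemmas in \S\ref{sec:lemmas}. We solve the penalized problem in \S\ref{sec:penalized} and prove Theorem \ref{theo:weighted} in \S\ref{sec:behavior}. Theorem \ref{theo:main} is deduced in \S\ref{sec:proof}.

\section{Definitions and notation}\label{sec:defi}

\subsection{The metrics}
On $\RR^3$ we write $s=|x|$, $B_\rho=\{s<\rho\}$, and $S_\rho=\partial B_\rho$. The hyperbolic metric and the Schwarzschild-anti-de Sitter (Schwarzschild-AdS) metric of mass $\mm$ are
\[
\og=\frac{ds^2}{1+s^2}+s^2g_{\mathbb S^2},\qquad
\og_\mm=\frac{ds^2}{1+s^2-2\mm s^{-1}}+s^2g_{\mathbb S^2}.
\]

\begin{defi}
Let $K\subset\RR^3$ be a bounded open set with smooth boundary, possibly empty, and let $g$ be a smooth metric on $M=\RR^3\setminus K$. We call $(M,g)$ a \emph{compact perturbation of Schwarzschild-AdS of mass $\mm$} if $g=\og_\mm$ outside a compact set and $\partial M$ has mean curvature $H\leq2$ for the normal pointing into $M$.
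\end{defi}

Until the appendix, $(M,g)$ is as in Theorem \ref{theo:main}. We extend $g$ smoothly to $\RR^3$, with no curvature condition in $K$. Volumes, areas, and integrals refer to $g$ unless $\og$ is indicated. Fix $s_0\geq\max\{3,3\mm\}$ such that $\overline K\subset B_{s_0}$ and $g=\og_\mm$ on $\{s\geq s_0\}$.

On $\{s\geq s_0\}$, let $\xi$ be the outward unit radial vector field. Its integral curves are geodesics. The mean curvature of $S_s$ and the Ricci tensor are
\begin{gather}
H_s=\Div\xi=2\sqrt{1+s^{-2}-2\mm s^{-3}}\in\left(2,\tfrac{11}{5}\right),\label{eq:H}\\
\Ric=(-2+\mm s^{-3})\,g-3\mm s^{-3}\,\xi^\flat\otimes\xi^\flat.\label{eq:Ric}
\end{gather}
Since $\nabla s^{-5/2}=-\frac54H_s\,s^{-5/2}\xi$, we have
\begin{equation}\label{eq:weight}
|\nabla s^{-5/2}|\leq\tfrac{11}{4}s^{-5/2},\qquad \Div(s^{-5/2}\xi)\leq-\tfrac12s^{-5/2}.
\end{equation}
On the same set,
\begin{equation}\label{eq:w}
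\og\leq g\leq w^2\,\og,\qquad d\vol_g=w\,d\vol_\og,\qquad
w(s):=\Big(1-\frac{2\mm}{s(1+s^2)}\Big)^{-1/2}.
\end{equation}
The function $w$ is strictly decreasing, and $w=1+O(s^{-3})$. Note that $s^{-\beta}$ is integrable at infinity when $\beta>2$.

\subsection{Isoperimetric regions}
A \emph{region} is a set $\Omega\subset\RR^3$ of finite perimeter and finite volume that contains $K$. It is \emph{isoperimetric} if it has the least perimeter among regions of its volume. Our volumes include $|K|$, so they differ from those of \cite{Cho} by a constant.

Let $I(v)$ be the area of the boundary of a hyperbolic ball of volume $v$. The isoperimetric inequality in hyperbolic space \cite{Sch} states that $P_\og(E)\geq I(|E|_\og)$ for all sets of finite volume. We have $I(0)=0$ and $I'=\sqrt{4+16\pi/I}>2$. Hence $I$ is increasing, concave, and subadditive, and
\begin{equation}\label{eq:I}
I(v)=2v+2\pi\log(1+v)+O(1).
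\end{equation}

Define $a(|B_\rho|)=4\pi\rho^2$ for $\rho\geq s_0$, so that $a'(|B_\rho|)=H_\rho$. Extend $a$ smoothly to $[0,\infty)$ with $2\leq a'\leq3$. By \eqref{eq:w}, $|B_\rho|=|B_\rho|_\og+O(1)\sim2\pi\rho^2$. Together with \eqref{eq:H}, this gives
\begin{equation}\label{eq:a}
a(V)=I(V)+O(1),\qquad a'(V)=2+\frac{2\pi+o(1)}{V},\qquad a''(V)=-\frac{2\pi+o(1)}{V^2}
\end{equation}
as $V\to\infty$.

\subsection{Almost minimizing sets}
We call $E$ \emph{almost minimizing} in an open set $U$ if $P(E)\leq P(F)+5|E\triangle F|$ whenever $E\triangle F\Subset U$. We use two standard facts, valid because $g$ is three-dimensional and has bounded geometry (see \cite{Tam} and \cite[Part III]{Mag}).
\begin{itemize}
\item[(R1)] After modification on a null set, $E\cap U$ is open and $\partial E\cap U$ is an embedded $C^{1,\alpha}$ surface. Small geodesic balls in $U$ of radius $r$ centered on $\partial E$ contain at least $cr^3$ of the volume of $E$, where $c=c(g)>0$.
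\item[(R2)] Suppose that $E_k$ are almost minimizing in $U$ and that $x_k\in\partial E_k$ converge to $x\in U$. Along a subsequence, in a fixed neighborhood of $x$, each $\partial E_k$ is a single graph, and these graphs converge in $C^{1,\alpha}$.
\end{itemize}
The second fundamental form $h$ of a boundary, its trace $H$, and its trace-free part $\tfh$ refer to the outward unit normal $\nu$.

\section{Fundamental lemmas}\label{sec:lemmas}

The assumption $R_g\geq-6$ plays no role in this section.

\begin{lemm}\label{lemm:compare}
There is $C=C(g)$ such that the following hold for every set $E$ of finite perimeter and finite volume.
\begin{enumerate}
\item If $B_{s_0}\subset E$, then $P(E)\geq a(|E|)$, with equality only if $E$ is a centered ball up to a null set.
\item If $E\cap B_{s_0}=\emptyset$, then $P(E)\geq I(|E|)-I\big(C\int_Es^{-3}\big)$.
\item In all cases, $P(E)\geq I(|E|)-C$.
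\end{enumerate}
\end{lemm}

\begin{proof}
In the first two cases, $P(E)\geq P_\og(E)\geq I(|E|_\og)$ by \eqref{eq:w}.

For (1), choose $\rho\geq s_0$ with $|B_\rho|=|E|$. Since $w$ is strictly decreasing,
\[
0=\int_{E\setminus B_\rho}w\,d\vol_\og-\int_{B_\rho\setminus E}w\,d\vol_\og\leq w(\rho)\big(|E|_\og-|B_\rho|_\og\big),
\]
with strict inequality unless $|E\triangle B_\rho|=0$. Since $I(|B_\rho|_\og)=4\pi\rho^2=a(|E|)$, this proves (1).

For (2), use $|E|\leq|E|_\og+C\int_Es^{-3}$ and the subadditivity of $I$. For (3), apply (2) to $E\setminus B_{s_0}$, whose perimeter is at most $P(E)+P(B_{s_0})$ and whose volume is at least $|E|-|B_{s_0}|$.
\end{proof}

The next lemma says that, once the weight is included, a ball at a fixed distance does better than a ball at infinity by a definite amount.

\begin{lemm}\label{lemm:attract}
Let $\eta>0$, and let $\sigma$ be sufficiently large. There is $c>0$ such that, for every large $v$, some bounded set $D\subset\{s\geq\sigma\}$ satisfies
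\[
|D|\geq v,\qquad P(D)-\eta\int_Ds^{-5/2}\leq I(v)-c.
\]
\end{lemm}

\begin{proof}
Let $D$ be a $\og$-ball of $\og$-volume $v$ that touches $S_\sigma$ from the outside. Then $|D|\geq v$ by \eqref{eq:w}. We may assume that its radius is at least $2$. Moving $\partial D$ toward the center of $D$ by a distance at most $1$ changes both $s$ and the $\og$-area element by bounded factors. Hence \eqref{eq:w} gives
\[
P(D)-I(v)\leq C\int_{\partial D}s^{-3}\,d\cH^2_\og\leq C\int_Ds^{-3}\leq C\sigma^{-1/2}\int_Ds^{-5/2},
\]
where $C$ is independent of $\sigma$ and $v$. Take $\sigma$ so large that $C\sigma^{-1/2}\leq\eta/2$. Since $D$ contains a unit $\og$-ball touching $S_\sigma$, the quantity $\frac\eta2\int_Ds^{-5/2}$ has a positive lower bound independent of $v$.
\end{proof}

We write $\|u\|_{C^1}=\sup(|u|+|\nabla u|)$.

\begin{lemm}\label{lemm:umbilic}
For each $s_1>s_0$ there is $\lambda\in(0,1)$ with the following property. Suppose that $E$ is almost minimizing in $\{s>s_0\}$ and has smooth boundary with $H=u|_{\partial E}$, where $u$ is a function on $\RR^3$ with $\|u-2\|_{C^1}\leq\lambda$. Then each component $\Sigma$ of $\partial E$ that meets $S_{s_1}$ satisfies $\int_\Sigma|\tfh|^2\geq\lambda$.
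\end{lemm}

\begin{proof}
Otherwise, there are counterexamples $\Sigma_k$ for $\lambda=1/k$, and points $x_k\in\Sigma_k\cap S_{s_1}$. By (R2) and the Schauder estimates, a subsequence of the $\Sigma_k$ converges in $C^2$ near a limit point of the $x_k$. The limit is a smooth disk $\Gamma\subset\{s>s_0\}$ with $H=2$ and $\tfh=0$. That is, $h=g|_\Gamma$.

By the Codazzi equation, $\Ric(\nu,X)=0$ for all $X$ tangent to $\Gamma$. Since $\mm>0$, \eqref{eq:Ric} shows that at each point $\xi$ is normal or tangent to $\Gamma$. By continuity, the same alternative holds on all of $\Gamma$. If $\xi$ is normal, then $\Gamma$ lies in a coordinate sphere, so $|H|>2$ by \eqref{eq:H}. If $\xi$ is tangent, then $h(\xi,\xi)=0$ because $\nabla_\xi\xi=0$. Both contradict $h=g|_\Gamma$.
\end{proof}

The last lemma is the usual argument behind density estimates.

\begin{lemm}\label{lemm:fill}
There is $\theta>0$ such that, if $\Omega$ is a region with $|B_{s_0+1}\setminus\Omega|\leq\theta$, then $P(\Omega\cup B_\rho)\leq P(\Omega)$ for some $\rho\in[s_0,s_0+1]$.
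\end{lemm}

\begin{proof}
Suppose that there is no such $\rho$, and let $y(\rho)=|B_\rho\setminus\Omega|$. Then $y(s_0)>0$, and $P(\Omega;B_\rho)\leq\cH^2(S_\rho\setminus\Omega)$ for a.e.\ $\rho\in[s_0,s_0+1]$. On $B_{s_0+1}$, the metric $g$ is comparable to the Euclidean one. So the isoperimetric inequality and the coarea formula give
\[
y^{2/3}\leq C\,P(B_\rho\setminus\Omega)\leq2C\,\cH^2(S_\rho\setminus\Omega)\leq C'y'.
\]
Integrating, we obtain $y(s_0+1)\geq(3C')^{-3}$. Any $\theta<(3C')^{-3}$ will therefore do.
\end{proof}

\section{The penalized problem}\label{sec:penalized}

We now begin the proof of Theorem \ref{theo:weighted}. Fix $s_1>s_0$ with $\psi=s^{-5/2}$ on $\{s\geq s_1\}$, and let $\lambda$ be given by Lemma \ref{lemm:umbilic}. Put $A_*=P(B_{s_1+1})+5|B_{s_1+1}|>1$. Fix $\eta>0$ so small that
\begin{equation}\label{eq:eta}
\phi:=\eta\psi\qquad\text{satisfies}\qquad\|\phi\|_{C^1}\leq\frac{\lambda}{24A_*}.
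\end{equation}

Suppose, for contradiction, that there are regions $\Omega^*_j$ with $|\Omega_j^*|\to\infty$ and
\[
P(\Omega_j^*)+\int_{M\setminus\Omega_j^*}\phi<a(|\Omega_j^*|).
\]
In this section and the next, $j$ is large and usually suppressed. Constants $C$ do not depend on $j$, and $o(1)$ refers to $j\to\infty$ unless stated otherwise. Set
\[
\ell=\log(1+|\Omega_j^*|),\qquad p(V)=\frac{\big(\log(1+V)-\ell\big)^2}{4\ell},\qquad\Phi=a-p.
\]
Then
\begin{equation}\label{eq:p}
p'(V)=\frac{\log(1+V)-\ell}{2\ell(1+V)},\qquad p''(V)=\frac{1+\ell-\log(1+V)}{2\ell(1+V)^2}.
\end{equation}
In particular, $|p'|\leq\frac12$, so $\frac32\leq\Phi'\leq\frac72$ on $[0,\infty)$.

For a region $\Omega$ and a number $v\geq0$, define
\[
J(\Omega,v)=P(\Omega)+I(v)+\int_{M\setminus\Omega}\phi-\Phi(V),\qquad V:=|\Omega|+v.
\]
We regard $v$ as the volume of a \emph{ball at infinity}, whose perimeter is $I(v)$. By assumption, $J(\Omega_j^*,0)<0$. On the other hand, Lemma \ref{lemm:compare}(3), the subadditivity of $I$, and \eqref{eq:a} give
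\begin{equation}\label{eq:coercive}
J(\Omega,v)\geq p(V)-C.
\end{equation}

\begin{lemm}\label{lemm:exist}
For each $j$, the functional $J$ attains its minimum.
\end{lemm}

\begin{proof}
Let $(\Omega_k,v_k)$ be a minimizing sequence. By \eqref{eq:coercive}, the total volumes $V_k$ are bounded, and hence so are the perimeters. Along a subsequence, $V_k\to V$ and $\Omega_k\to\Omega$ in $L^1_{\mathrm{loc}}$. Since $\phi$ is bounded and integrable, $\int_{M\setminus\Omega_k}\phi\to\int_{M\setminus\Omega}\phi$.

Since $|\Omega|<\infty$, the coarea formula provides radii $\rho_k$, tending to infinity slowly, such that $\Omega_k\cap B_{\rho_k}\to\Omega$ in $L^1$ and $\cH^2(\Omega_k\cap S_{\rho_k})\to0$. Lower semicontinuity, Lemma \ref{lemm:compare}(2), and subadditivity now give, as $k\to\infty$,
\begin{align*}
P(\Omega_k)+I(v_k)&\geq P(\Omega_k\cap B_{\rho_k})+P(\Omega_k\setminus B_{\rho_k})+I(v_k)-o(1)\\
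&\geq P(\Omega)+I(V-|\Omega|)-o(1).
\end{align*}
Thus $(\Omega,V-|\Omega|)$ is a minimizer.
\end{proof}

From now on, $(\Omega,v)$ is a minimizer and $V=|\Omega|+v$. Since $J(\Omega,v)<0$ and $p\geq0$,
\begin{equation}\label{eq:upper}
P(\Omega)+I(v)\leq I(V)+C.
\end{equation}
By \eqref{eq:coercive}, we also have $p(V)\leq C$, that is, $|\log(1+V)-\ell|\leq C\sqrt\ell$. Hence $V\to\infty$. By \eqref{eq:a} and \eqref{eq:p},
\begin{equation}\label{eq:Phi}
\Phi'(W)=2+\frac{2\pi+o(1)}{V},\qquad\Phi''(W)=-\frac{2\pi+o(1)}{V^2},
\end{equation}
uniformly for $W$ within any fixed distance of $V$. We write $\mu=\Phi'(V)$. Then $\mu>2$ and $\mu\to2$.

\begin{lemm}\label{lemm:reg}
The set $\Omega$ is bounded and almost minimizing in $\RR^3\setminus\overline K$. Its boundary is smooth, is disjoint from $\overline K$, and satisfies
\[
H=\mu+\phi,\qquad\cH^2(\partial\Omega\cap B_{s_1+1})\leq A_*.
\]
Each component of $\Omega$ has connected boundary.
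\end{lemm}

\begin{proof}
Since $|\Phi'|+|\phi|\leq5$, minimality gives $P(\Omega)\leq P(F)+5|\Omega\triangle F|$ for every region $F$. So $\Omega$ is almost minimizing in $\RR^3\setminus\overline K$, and the choice $F=\Omega\cup B_{s_1+1}$ gives the area bound.

Suppose that $K\neq\emptyset$, and let $d$ be the distance from $K$. On $\partial M$ we have $\Delta d\leq2<2+\phi$. So $\Delta d<2+\phi$ on a thin collar $N=\{x\in M:d(x)<\delta\}$ with $|N|\leq1$. The divergence theorem for $\nabla d$ gives
\[
P(\Omega\cup N)-P(\Omega)\leq\int_{N\setminus\Omega}\Delta d.
\]
Since $\Phi'\geq2$ on $[V,V+1]$ by \eqref{eq:Phi}, it follows that
\[
0\leq J(\Omega\cup N,v)-J(\Omega,v)\leq\int_{N\setminus\Omega}(\Delta d-\phi-2).
\]
Thus $|N\setminus\Omega|=0$, and $\partial\Omega$ stays away from $\overline K$.

By (R1) and $|\Omega|<\infty$, the set $\Omega$ is bounded and has $C^{1,\alpha}$ boundary. The first variation gives $H=\mu+\phi$, so $\partial\Omega$ is smooth.

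Finally, $\Phi'+\phi>0$. Adding to $\Omega$ a bounded component of $\RR^3\setminus\overline\Omega$ would therefore decrease $J$. So there is no such component, and the last assertion follows from the Jordan--Brouwer separation theorem.
\end{proof}

The \emph{pieces} of the minimizer are the finitely many components of $\Omega$ and the ball at infinity.

\begin{lemm}\label{lemm:one-piece}
One piece has volume at least $V-C$ and perimeter $(2+o(1))V$.
\end{lemm}

\begin{proof}
Divide the pieces into two groups, of total volumes $x$ and $V-x$. We apply Lemma \ref{lemm:compare}(3) and subadditivity to each group, and then use \eqref{eq:upper}. This gives
\[
I(x)+I(V-x)\leq I(V)+C.
\]
By \eqref{eq:I}, $(1+x)(1+V-x)\leq C(1+V)$. Hence $\min\{x,V-x\}\leq C_0$ for some constant $C_0$.

Now add up the volumes of the pieces one at a time. Each partial sum lies in $[0,C_0]\cup[V-C_0,V]$, so some piece has volume at least $V-2C_0$. Its perimeter is $(2+o(1))V$ by Lemma \ref{lemm:compare}(3) and \eqref{eq:upper}.
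\end{proof}

We call this piece the \emph{large piece}.

\section{Behavior of the large piece}\label{sec:behavior}

The following proposition is the only place where $R_g\geq-6$ is used.

\begin{prop}\label{prop:second}
Suppose that the large piece is a component $\Omega_1$ of $\Omega$, and let $\Sigma=\partial\Omega_1$. Then $\Sigma\subset\{s>s_1\}$ and $\int_\Sigma s^{-5/2}=o(1)$.
\end{prop}

\begin{proof}
Move $\Sigma$ outward with unit speed, keeping the other pieces fixed. For small $|t|$,
\[
\frac{dJ}{dt}=\int_{\Sigma_t}\big(H-\phi-\Phi'(V_t)\big),
\]
and the integrand vanishes at $t=0$. Since the second derivative at $t=0$ is non-negative,
\[
\int_\Sigma\big(|h|^2+\Ric(\nu,\nu)+\partial_\nu\phi\big)\leq-\Phi''(V)\,\cH^2(\Sigma)^2.
\]
If $K_\Sigma$ denotes the Gauss curvature, the Gauss equation reads
\[
|h|^2+\Ric(\nu,\nu)=\tfrac12(R_g+6)+\tfrac12|\tfh|^2+\tfrac34(H^2-4)-K_\Sigma.
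\]
We have $R_g\geq-6$ and $H^2\geq\mu^2+2\mu\phi$. Since $\Sigma$ is connected, $\int_\Sigma K_\Sigma\leq4\pi$. Therefore,
\[
\int_\Sigma\Big(\tfrac12|\tfh|^2+\tfrac32\mu\phi-|\nabla\phi|\Big)
\leq4\pi-\tfrac34(\mu^2-4)\,\cH^2(\Sigma)-\Phi''(V)\,\cH^2(\Sigma)^2.
\]
By \eqref{eq:Phi} and Lemma \ref{lemm:one-piece}, the right side is $4\pi-12\pi+8\pi+o(1)=o(1)$.

On $\{s\geq s_1\}$, we have $\frac32\mu\phi-|\nabla\phi|\geq\frac14\phi>0$ by \eqref{eq:weight} and $\mu>2$. On $B_{s_1}$, this quantity is at least $-6\|\phi\|_{C^1}$. Hence
\begin{equation}\label{eq:key}
\frac12\int_\Sigma|\tfh|^2+\frac14\int_{\Sigma\setminus B_{s_1}}\phi\leq6\|\phi\|_{C^1}\,\cH^2(\Sigma\cap B_{s_1})+o(1).
\end{equation}
By \eqref{eq:eta} and Lemma \ref{lemm:reg}, the right side is at most $\frac\lambda4+o(1)$. So $\int_\Sigma|\tfh|^2<\lambda$ for large $j$, and Lemma \ref{lemm:umbilic}, with $u=\mu+\phi$, shows that $\Sigma$ does not meet $S_{s_1}$.

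The surface $\Sigma$ is connected, and it is not contained in $B_{s_1}$ because its area exceeds $A_*$. Thus $\Sigma\subset\{s>s_1\}$. The right side of \eqref{eq:key} is then $o(1)$, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:weighted}]
By Proposition \ref{prop:second}, one of the following cases holds along a subsequence.

\medskip\noindent\emph{Case 1, the large piece is a component of $\Omega$ containing $B_{s_1}$:}
Here $v\leq C$. Since $I'\geq I'(C)>2$ on $(0,C]$, while $a'=2+o(1)$ on $[V-C,V]$, we have $I(v)\geq a(V)-a(|\Omega|)$. By Lemma \ref{lemm:compare}(1), $P(\Omega)\geq a(|\Omega|)$. Finally, $\phi>0$ on $M\setminus\Omega$. Thus $J(\Omega,v)\geq p(V)\geq0$, a contradiction.

\medskip\noindent\emph{Case 2, the large piece is the ball at infinity or a component disjoint from $B_{s_1}$:}
We first find a pair $(\Omega',v')$ of total volume $V$ with
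\begin{equation}\label{eq:prime}
|\Omega'|\leq C,\qquad J(\Omega',v')\leq J(\Omega,v)+o(1).
\end{equation}
If the large piece is the ball at infinity, take $(\Omega',v')=(\Omega,v)$. If it is a component $\Omega_1$, take $(\Omega',v')=(\Omega\setminus\Omega_1,v+|\Omega_1|)$. To check \eqref{eq:prime} for this choice, note that the divergence theorem, \eqref{eq:weight}, and Proposition \ref{prop:second} give
\[
\int_{\Omega_1}s^{-5/2}\leq2\int_{\partial\Omega_1}s^{-5/2}=o(1).
\]
So, by subadditivity and Lemma \ref{lemm:compare}(2),
\[
J(\Omega',v')-J(\Omega,v)\leq I(|\Omega_1|)-P(\Omega_1)+\int_{\Omega_1}\phi\leq o(1).
\]

We now replace the ball at infinity by a ball at a fixed distance. Fix $\sigma\geq s_1$, independent of $j$, so large that Lemma \ref{lemm:attract} applies and that $H_s\geq2+\phi$ on $\{s\geq\sigma\}$. The latter is possible because $H_s=2+s^{-2}+O(s^{-3})$. Let $c$ and $D$ be given by that lemma for the volume $v'$, and put $E=\Omega'\cap D$.

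The divergence theorem for $\xi$ gives $P(E)\geq\int_E(2+\phi)$. Since $|E|\leq C$, monotonicity of $\Phi$ and \eqref{eq:Phi} give
\[
\Phi(|\Omega'\cup D|)\geq\Phi(V-|E|)\geq\Phi(V)-2|E|-o(1).
\]
Using also $P(\Omega'\cup D)\leq P(\Omega')+P(D)-P(E)$, we find
\begin{align*}
J(\Omega'\cup D,0)-J(\Omega',v')
&\leq\Big(P(D)-\int_D\phi-I(v')\Big)-\Big(P(E)-\int_E(2+\phi)\Big)+o(1)\\
&\leq-c+o(1).
\end{align*}
As $c>0$ is independent of $j$, this and \eqref{eq:prime} contradict the minimality of $(\Omega,v)$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Let $\theta$ be as in Lemma \ref{lemm:fill}. Since $s^{-5/2}$ is integrable at infinity, the functions allowed in Theorem \ref{theo:weighted} are dense in $L^1(M)$. Choose one of them with
\[
\int_M\big|\psi+\mathbf 1_{B_{s_0+1}}\big|\leq\theta,
\]
and fix a corresponding $\eta>0$.

Let $\Omega$ be a region of sufficiently large volume with $P(\Omega)\leq a(|\Omega|)$. By Theorem \ref{theo:weighted},
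\[
0\leq\int_{M\setminus\Omega}\psi\leq\theta-|B_{s_0+1}\setminus\Omega|.
\]
So Lemma \ref{lemm:fill} gives $\rho\geq s_0$ with $P(\Omega\cup B_\rho)\leq P(\Omega)$. By Lemma \ref{lemm:compare}(1),
\[
a(|\Omega|)\geq P(\Omega)\geq P(\Omega\cup B_\rho)\geq a(|\Omega\cup B_\rho|)\geq a(|\Omega|).
\]
Equality holds throughout. Since $a$ is strictly increasing, $\Omega=\Omega\cup B_\rho$ up to a null set. By the equality case of Lemma \ref{lemm:compare}(1), this set is a centered ball. \qed

\appendix
\section{Existence for general asymptotically hyperbolic metrics}\label{app}

The following statement contains \cite[Theorem 1.1]{Cho}. We claim no novelty for its proof. In the asymptotically flat setting, the argument is due to Y.~Shi \cite{Shi} and to A.~Carlotto, Chodosh, and Eichmair \cite[Appendix K]{CCE}. Hyperbolic versions of its first step appear in \cite{JSZ,MZ}.

\begin{theo}
Let $g$ be a smooth metric on $M=\RR^3\setminus K$ with $R_g\geq-6$ and $|\overline\nabla{}^k(g-\og)|_\og=O(s^{-3})$ for $k=0,1,2$. Then there is an isoperimetric region of every volume $V>|K|$.
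\end{theo}

\begin{proof}
\emph{Step 1: for every $v>0$, outside any given compact set there is a bounded set $E$ with $|E|=v$ and $P(E)\leq I(v)$.}

Interpolating between $\og$ and $g$ in a distant annulus gives a complete, negatively curved metric on $\RR^3$ that equals $g$ near infinity. We work in this metric. Put $r=\sqrt{I(v)/4\pi}$. Let $d$ be the distance from a point so far out that $\{d\leq r+1\}$ avoids the given compact set and carries the metric $g$. The spheres $\{d=\rho\}$ are convex, have $H\geq2/\rho$, and have area at least $4\pi\rho^2$. In particular, $2\log(d/\epsilon)$ is a subsolution of inverse mean curvature flow.

By \cite[Theorems 2.2 and 3.1]{HI}, there is a proper weak solution $u\geq2\log(d/\epsilon)$ of the flow starting at the minimizing hull $E_0=\{d<\epsilon\}$. By \cite[Lemmas 1.6, 4.2, 5.1, and Formula 5.8]{HI}, the sets $E_t=\{u<t\}$ have connected boundaries of area $A(t)=e^tA(0)$. These satisfy $H=|\nabla u|>0$ a.e.\ for a.e.\ $t$, and
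\[
\Big[A^{1/2}\Big(16\pi-\int_{\partial E_\tau}H^2\Big)\Big]_{\tau=0}^{\tau=t}\geq\int_0^tA^{1/2}\int_{\partial E_\tau}R\;d\tau.
\]
Define $T$ by $A(T)=I(v)$. Then $\epsilon e^{T/2}\leq r$, so $E_T\subset\{d\leq r\}$, where $R\geq-6$. For $t\leq T$, we thus have
\[
\int_{\partial E_t}H^2\leq16\pi+4A+\delta_\epsilon A^{-1/2},
\]
where $\delta_\epsilon\geq0$ tends to $0$ with $\epsilon$. By the coarea formula and H\"older's inequality,
\[
|E_T|\geq\int_0^TA^{3/2}\Big(\int_{\partial E_t}H^2\Big)^{-1/2}dt\geq\int_{A(0)}^{I(v)}\Big(4+\frac{16\pi}{A}+\frac{\delta_\epsilon}{A^{3/2}}\Big)^{-1/2}dA.
\]
The right side tends to $v$ as $\epsilon\to0$, because $I'=\sqrt{4+16\pi/I}$. A subsequential limit of the sets $E_T$ lies in $\{d\leq r\}$, has volume at least $v$, and has perimeter at most $I(v)$. Intersecting it with a suitable convex ball $\{d\leq\rho\}$ makes the volume exactly $v$ and does not increase the perimeter.

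\medskip\noindent\emph{Step 2: existence.}
Let $A_V$ be the infimum of the perimeters of regions of volume $V$. We cut a minimizing sequence as in Lemma \ref{lemm:exist}. Since the volumes are bounded, the decay of $g-\og$ can replace Lemma \ref{lemm:compare}(2). We obtain a region $\Omega$ and a number $v=V-|\Omega|\geq0$ with $P(\Omega)+I(v)\leq A_V$. If $v=0$, we are done, so assume that $v>0$.

Write $B=B_{\sinh t}$ and $y(t)=|\Omega\setminus B|$ for large $t$. Step 1 gives $A_V\leq P(\Omega\cap B)+I(v+y)$. By the concavity of $I$ and the coarea formula, it follows that
\[
P(\Omega\setminus B)\leq-Cy'+I'(v)\,y\qquad\text{for a.e.\ large }t.
\]
Since $y\to0$ and $y^{2/3}\leq CP(\Omega\setminus B)$, we get $y^{2/3}\leq-Cy'$ for a.e.\ large $t$. So $y$ eventually vanishes, and $\Omega$ is bounded up to a null set. By Step 1, there is a set $E$ disjoint from $\Omega$ with $|E|=v$ and $P(E)\leq I(v)$. Then $\Omega\cup E$ is isoperimetric.
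\end{proof}

\end{document}
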